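\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\def\L{\mathbf{L}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\R{{\mathbb R}}
\def\C{{\cal C}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\bf A Short Proof of Entropy Admissibility\\
in the Local Limit of a Nonlocal Traffic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Bressan and Shen: for the nonlocal
traffic model with exponential kernel, a strong limit of solutions, as the kernel
concentrates at the origin, is the entropy solution of $\rho_t+(\rho v(\rho))_x=0$.
In a frame moving with speed $v(k)$, the Kruzhkov inequality at level $k$ reduces
to the triangle inequality for an average. The proof applies directly to weak
solutions. It needs no regularization, no bound on the total variation, and no
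concavity of the flux.
\end{abstract}

\section{Introduction}

This note concerns the conservation law
\begin{equation}\label{nl}
\rho_t+\bigl(\rho\, v(q)\bigr)_x~=~0,\qquad\qquad
q(t,x)~=~\int_x^{+\infty}\ve^{-1}e^{(x-y)/\ve}\,\rho(t,y)\,dy.
\end{equation}
It describes cars with density $\rho$, whose drivers choose their speed according
to an average $q$ of the density in front of them. The hypothesis on the speed
made in \cite{BS2} is the following.
\begin{itemize}
\item[{\bf (A1)}] {\it The map $v:[0,\rho_{jam}]\to\R_+$ is of class $\C^2$, with
$v(\rho_{jam})=0$ and $v'\leq-\delta_*<0$.}
\end{itemize}
We prescribe a measurable initial density
\begin{equation}\label{id}
\rho(0,x)~=~\bar\rho(x)~\in~[0,\rho_{jam}].
\end{equation}
By a solution of \eqref{nl}--\eqref{id} we mean a distributional solution with
values in $[0,\rho_{jam}]$. Exactly one such solution exists for each $\ve>0$;
see \cite[Proposition 2.1]{CCMS}.

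Setting formally $\ve=0$ gives $q=\rho$, and hence the local equation
\begin{equation}\label{cl}
\rho_t+f(\rho)_x~=~0,\qquad\qquad f(\rho)~\doteq~\rho\,v(\rho).
\end{equation}
A function $\rho$ with values in $[0,\rho_{jam}]$ is an {\it entropy admissible
solution} of \eqref{id}--\eqref{cl} if
\begin{equation}\label{kr}
\int_0^\infty\!\!\!\int\Big\{|\rho-k|\,\vp_t+\sign(\rho-k)\bigl(f(\rho)-f(k)\bigr)\vp_x\Big\}\,dx\,dt
+\int|\bar\rho-k|\,\vp(0,x)\,dx~\geq~0
\end{equation}
for all $k\in[0,\rho_{jam}]$ and all nonnegative $\vp\in\C^1_c(\R^2)$.
The values $k=0$ and $k=\rho_{jam}$ together give the weak formulation, so
constants outside this interval would add nothing. By Kruzhkov's theorem
\cite{K}, \cite[Section 6.2]{Daf}, the entropy admissible solution is unique.

For uniformly positive data of bounded variation, Bressan and Shen \cite{BS1}
bounded the total variation of the solutions $\rho_\ve$ independently of $\ve$.
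They deduced that a subsequence converges to a weak solution of
\eqref{id}--\eqref{cl}. The limit is identified by the main theorem of
\cite{BS2}, of which we give a simpler proof.

\vskip 1em
\noindent{\bf Theorem.} {\it Assume {\bf (A1)}. Along a sequence $\ve\to0$, let
$\rho_\ve$ solve \eqref{nl}--\eqref{id}, and suppose that $\rho_\ve\to\rho$ in
$\L^1_{loc}([0,\infty)\times\R)$. Then the limit $\rho$ satisfies \eqref{kr}, and
is therefore the unique entropy admissible solution of \eqref{id}--\eqref{cl}.}
\vskip 1em

The statement in \cite{BS2} also assumes a uniform BV bound, which will not be
needed. The proof given there checks the entropy $\rho^2/2$, and then invokes the
single-entropy uniqueness theorems of \cite{DLOW,P}. Those theorems require a
strictly convex or concave flux. Under {\bf (A1)} alone, this one entropy is not
enough (see Remark 2).

Later arguments reach all convex entropies $\eta$, in one of two ways.
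\begin{itemize}
\item[(i)] One can compute the balance of $\eta(\rho_\ve)$, as in
\cite[Theorem 4.3]{CK} and \cite[Section 3]{CDH}. Since $\rho_\ve$ may jump, the
chain rule requires a separate justification, such as smoothing the data and
using a stability theorem. The error terms are then rearranged by means of
auxiliary primitives depending on $\eta$ and $v$.
\item[(ii)] One can work with the average $q_\ve$, which was used for compactness
in \cite{CCDKP}. In this way Colombo, Crippa, Marconi and Spinolo
\cite[Theorem 1.2]{CCMS} proved admissibility for all monotone kernels. Here the
work lies in a commutator between the flux and the averaging. In \cite{DH,CDH}
its contribution is split into divergences and a signed remainder, using an
auxiliary function of two states.
\end{itemize}
For an approach through viscosity solutions of Hamilton--Jacobi equations, see
\cite{KP}.

The work closest to ours is that of De Nitti and Huang \cite{DH}, who prove a
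discrete Kruzhkov inequality for a Godunov-type scheme. Our inequality
\eqref{key} is its continuous counterpart, with the same nonlocal entropy flux.
Formally it is also the case $\eta=|\cdot-k|$ of their entropy balance, so the
inequality itself should be credited to them. Our contribution is to read it off
directly from \eqref{nl}, by the classical device of multiplying an equation by
the sign of its unknown. Once $v(k)$ is subtracted from the velocity, no
commutator appears and there is no remainder to estimate. No scheme, smoothing or
auxiliary primitive is required. The only tools are the chain rule for Lipschitz
functions and the continuity of translations in $\L^1$.

\section{Proof of the theorem}

Fix $k\in[0,\rho_{jam}]$. In the first two steps $\ve$ is also fixed, and is
omitted as a subscript.

\vskip 1em
\noindent{\bf 1.} For a bounded measurable function $g$, let
$Ag(x)\doteq\int_0^\infty e^{-s}g(x+\ve s)\,ds$ be its average in the space
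variable, so that $q=A\rho$. Writing this integral as in \eqref{nl} and
differentiating, we find
\begin{equation}\label{A}
(Ag)_x~=~\frac{Ag-g}{\ve}\,.
\end{equation}
Equation \eqref{nl} is the same as
\[
\rho_t+v(k)\,\rho_x~=~h_x\,,\qquad\qquad h~\doteq~\rho\,\bigl(v(k)-v(q)\bigr).
\]
Apply $A$ to both sides; that is, test with $\vp(t,x-\ve s)$ and integrate against
$e^{-s}ds$. This gives, in the weak sense,
\begin{equation}\label{q}
q_t+v(k)\,q_x~=~(Ah)_x\,,\qquad\qquad q(0,\cdot)~=~A\bar\rho.
\end{equation}
By \eqref{A}, both $q_x$ and $(Ah)_x$ are bounded, and hence so is $q_t$. Thus $q$
has a Lipschitz representative on $[0,\infty)\times\R$. It takes the initial value
$A\bar\rho$ and satisfies the equation in \eqref{q} almost everywhere.

\vskip 1em
\noindent{\bf 2.} Let $\sigma\doteq\sign(q-k)$. Since $\rho\geq0$ and $v$ is
decreasing, we have $\sigma h=|h|$. By the triangle inequality,
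$\sigma Ah\leq A|h|$. Multiplying \eqref{q} by $\sigma$ and using \eqref{A} twice,
we obtain almost everywhere
\begin{equation}\label{key}
|q-k|_t+v(k)\,|q-k|_x~=~\frac{\sigma Ah-|h|}{\ve}
~\leq~\frac{A|h|-|h|}{\ve}~=~\bigl(A|h|\bigr)_x\,.
\end{equation}

\vskip 1em
\noindent{\bf 3.} Restore the subscripts, and integrate \eqref{key} against a
nonnegative $\vp\in\C^1_c(\R^2)$:
\begin{equation}\label{weak}
\begin{aligned}
&\int_0^\infty\!\!\!\int\Big\{|q_\ve-k|\,\vp_t
+\bigl(v(k)\,|q_\ve-k|-A_\ve|h_\ve|\bigr)\vp_x\Big\}\,dx\,dt\\
&\hskip 5cm +\int|A_\ve\bar\rho-k|\,\vp(0,x)\,dx~\geq~0.
\end{aligned}
\end{equation}
If a uniformly bounded sequence $g_\ve$ tends to $g$ in $\L^1_{loc}$, then so does
$A_\ve g_\ve$. Indeed, for each $s$ the translates $g_\ve(t,x+\ve s)$ tend to $g$
in $\L^1_{loc}$, and dominated convergence applies to the integral in $s$. Hence,
in $\L^1_{loc}$, we have successively
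\[
A_\ve\bar\rho\to\bar\rho,\qquad\quad q_\ve\to\rho,\qquad\quad
A_\ve|h_\ve|\to\rho\,|v(k)-v(\rho)|.
\]
Since $v$ is decreasing, the coefficient of $\vp_x$ in \eqref{weak} tends to
\[
v(k)\,|\rho-k|-\rho\,|v(k)-v(\rho)|
~=~\sign(\rho-k)\,\bigl(\rho\,v(\rho)-k\,v(k)\bigr).
\]
The limit of \eqref{weak} is therefore \eqref{kr}. \hfill$\square$

\vskip 1.5em
We end with two remarks, neither of which is needed for the theorem.

\vskip 1em
\noindent{\bf Remark 1.} The same proof yields the more general criterion of
\cite[Theorem 1.2]{CCMS}. Replace $e^{-s}$ by any bounded nonincreasing weight
$w(s)\geq0$ with integral one. Then $\mu=-dw$ is a finite positive measure on
$(0,\infty)$, and \eqref{A} becomes
\[
(Ag)_x(x)~=~\frac1\ve\int\bigl(g(x+\ve s)-g(x)\bigr)\,d\mu(s).
\]
This is again bounded, and $\sigma h=|h|$ again implies
$\sigma(Ah)_x\leq(A|h|)_x$. Hence \eqref{weak} holds.

Moreover, it suffices to assume that $q_\ve\to\rho$ in $\L^1_{loc}$. Moving the
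average onto the test function shows that $A_\ve g_\ve-g_\ve\to0$ weakly$^*$ in
$\L^\infty$, for every uniformly bounded sequence $g_\ve$. It follows that
$\rho_\ve\to\rho$ weakly$^*$, and then that
$A_\ve|h_\ve|\to\rho\,|v(k)-v(\rho)|$ weakly$^*$. This is enough to pass to the
limit in \eqref{weak}.

\vskip 1em
\noindent{\bf Remark 2.} Under {\bf (A1)}, the entropy $\rho^2/2$ does not by
itself select the admissible solution. Take $\rho_{jam}=1$ and
$v(\rho)=(1-\rho)(\frac54-\rho)$. The jump with left state $1$, right state
$\frac12$ and speed $-\frac38$ is a weak solution of \eqref{cl}. It produces the
entropy $|\rho-k|$ at the rate
\[
2\,\bigl(k-\tfrac12\bigr)\bigl(k-\tfrac34\bigr)(k-1)
\qquad\hbox{for}\quad \tfrac12\leq k\leq1,
\]
and at rate zero for $k<\frac12$. This rate has integral zero in $k$, so the
entropy inequality for $\rho^2/2$ holds, with equality. However, the rate is
positive for $\frac12<k<\frac34$, so \eqref{kr} fails.

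\end{document}
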